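# A short proof of the sparse bound for maximal rough singular integrals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Di Plinio, Hytönen and Li proved that maximally truncated singular integrals whose kernels satisfy only size and Fourier decay conditions obey a $(1+\varepsilon,1+\varepsilon)$ sparse bound with constant $O(1/\varepsilon)$. We give a short, self-contained proof. It consists of two elementary lemmas, each used twice, and one stopping time. It requires no prior bound for the maximal truncation, even on $L^2$.

## 1. Introduction

Fix $\alpha>0$. Let $K_s:\mathbb R^d\to\mathbb C$, $s\in\mathbb Z$, be measurable functions such that

$$
|K_s(x)|\le 2^{-sd}\,\mathbf 1_{\{|x|_\infty\le 2^{s-2}\}},\qquad
|\widehat{K_s}(\xi)|\le \min\{|2^s\xi|^{\alpha},\,|2^s\xi|^{-\alpha}\}. \tag{1}
$$

The maximally truncated operator is

$$
T_\star f=\sup_{a\le b}\Big|\sum_{s=a}^{b}K_s*f\Big| .
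$$

The main example is given by the dyadic pieces of a rough homogeneous kernel $\Omega(x/|x|)|x|^{-d}$, with $\Omega$ bounded and of mean zero.

All cubes have sides parallel to the axes, and $\langle f\rangle_{p,P}=(|P|^{-1}\int_P|f|^p)^{1/p}$. A countable family $\mathcal S$ of cubes is *$\frac12$-sparse* if there are pairwise disjoint measurable sets $E_P\subset P$, $P\in\mathcal S$, with $|E_P|\ge\frac12|P|$.

**Theorem** (Di Plinio–Hytönen–Li [3]). *Assume (1), and let $0<\varepsilon<1$. For all bounded, compactly supported $f,g$ there is a $\frac12$-sparse family $\mathcal S$ such that*

$$
\int (T_\star f)\,|g|\ \le\ \frac{C}{\varepsilon}\sum_{P\in\mathcal S}|P|\,\langle f\rangle_{1+\varepsilon,P}\,\langle g\rangle_{1+\varepsilon,P}.
$$

As in the original proof, $C$ depends only on $d$ and $\alpha$. The kernels in [3] are also taken to be smooth and to vanish near the origin. We need neither assumption.

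### Previous results and proofs

The $L^p$ theory of $T_\star$ is due to Duoandikoetxea and Rubio de Francia [4]. For homogeneous kernels without maximal truncation, Conde-Alonso, Culiuc, Di Plinio and Ou [2] proved a $(1,1+\varepsilon)$ sparse bound, and Lerner [9] gave a second proof.

The proof of the Theorem in [3] has five components:

1. an abstract domination principle adapted from [2], based on Whitney-type stopping collections and localized atomic spaces;
2. an interpolation result for those spaces;
3. two localized estimates for maximal truncations of Dini kernels;
4. a Littlewood–Paley decomposition of the $K_s$, with the Dini estimates of Hytönen, Roncal and Tapiola [5];
5. decaying $L^2$ bounds for the maximal truncations of the Littlewood–Paley pieces.

Stronger results are now known for homogeneous kernels, by longer arguments. Tao and Hu [12] obtained a bound with $L\log\log L$ averages of $f$. They use analogues of components 4 and 5, Calderón–Zygmund theory, and an endpoint estimate for a maximal operator introduced in [9]. Wu [13] obtained the $(1,1+\varepsilon)$ bound with constant $O(1/\varepsilon)$. That proof uses component 1, a corollary of the Theorem itself, and the method of Lai's weak $(1,1)$ theorem [7].

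Beltran, Roos and Seeger [1] proved a general multi-scale domination theorem. It takes Lebesgue space bounds for the multi-scale operator as hypotheses, and these bounds enter its constant. For the whole class (1) with constant $O(1/\varepsilon)$, I know of no earlier proof other than that of [3].

### What is new

The contribution of this paper is the proof, which dispenses with all five components. Apart from Hölder's inequality, it uses only Plancherel's theorem, the weak $(1,1)$ inequality for the Hardy–Littlewood maximal operator, and Lebesgue's differentiation theorem.

The main point is to stop on the *signed averages of the untruncated operator* $Tf=\sum_sK_s*f$. Two lemmas, one for small scales and one for large scales, show that these averages control all truncations up to the stopping time. The averages are linear in $f$, so the measure of the stopping cubes can be estimated by duality. The dual function is bounded and constant on each stopping cube, and the same two lemmas apply to it. The kernels are never smoothed or decomposed further, and $g$ enters only through a final application of Hölder's inequality.

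Several ingredients are familiar. Recursion with a stopping condition on the operator comes from Lacey [6] and Lerner [8]. The use of the oscillation of the large scales is in the spirit of [10, 11]. Comparing a truncation with an average of $Tf$ is Cotlar's idea, and bounding the error by a square function goes back to [4]. Splitting a function at a height that depends on a gap between scales is a standard device, also used in [3, 12, 13].

## 2. Notation

Put $p=1+\varepsilon$ and $q=p/(p-1)$, so that $2\le q\le 2/\varepsilon$. Decreasing $\alpha$ preserves (1), so we assume $\alpha\le1$. Constants implied by $\lesssim$ depend only on $d$ and $\alpha$.

We use a dilated dyadic grid, which will give the sparseness constant $\frac12$ directly:

$$
\mathcal D_s=\{2d\cdot2^s\,(k+[0,1)^d):k\in\mathbb Z^d\}.
$$

"Dyadic" always refers to this grid. For $R\in\mathcal D_s$, write $s(R)=s$ and $R^*=R+[-2^{s-2},2^{s-2}]^d$. Then

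$$
R^*\subset 3R,\qquad |R^*|=\big(1+\tfrac1{4d}\big)^d|R|\le\tfrac32|R| .
$$

For $s\le s(R)$, the values of $K_s*u$ on $R$ depend only on $u\mathbf 1_{R^*}$. We also write

$$
\mathbb E_RF=\frac1{|R|}\int_RF,\qquad \Delta_RF=(F-\mathbb E_RF)\mathbf 1_R .
$$

The functions $f,h,u,v,w$ below are always bounded and compactly supported. Define

$$
Tu=\sum_{s\in\mathbb Z}K_s*u,\qquad T_{<R}u=\sum_{s<s(R)}K_s*u,\qquad T_{\ge R}u=\sum_{s\ge s(R)}K_s*u .
$$

From (1) we have

$$
\|K_s\|_1\le1,\qquad \int K_s=0,\qquad \sum_s|\widehat{K_s}(\xi)|\lesssim1. \tag{2}
$$

By Plancherel's theorem, the three series converge in $L^2$ and $\|Tu\|_2\lesssim\|u\|_2$. The series for $T_{\ge R}u$ also converges uniformly, because $|K_s*u|\le2^{-sd}\|u\|_1$.

A tilde denotes the transposed operator, formed with the kernels $K_s(-x)$. These kernels also satisfy (1), so both lemmas below hold for the transposes.

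## 3. Two lemmas

**Lemma 1 (small scales).** *Let $R$ be a dyadic cube.*

*(a) If $|h|\le1$ and $h$ is constant on $R$, then $\|T_{<R}h\|_{L^q(R)}\lesssim q|R|^{1/q}$.*

*(b) For every $u$, we have $|\mathbb E_RT_{<R}u|\lesssim q\langle u\rangle_{p,3R}$.*

*Proof.* (a) Let $s=s(R)-j$ with $j\ge1$. By (2), $|K_s*h|\le1$, and $K_s*h$ vanishes at the points of $R$ whose distance from $\partial R$ exceeds $2^{s-2}$. The rest of $R$ has measure at most $2^{-j}|R|$. Hence

$$
\|T_{<R}h\|_{L^q(R)}\le\sum_{j\ge1}(2^{-j}|R|)^{1/q}\lesssim q|R|^{1/q}.
$$

(b) We have $\int_RT_{<R}u=\int_{3R}u\,\widetilde T_{<R}\mathbf 1_R$. The function $\mathbf 1_R$ is constant on each of the $3^d$ cubes of $\mathcal D_{s(R)}$ that make up $3R$. Apply Hölder's inequality and (a) on each of them. ∎

**Lemma 2 (large scales).** *Let $\mathcal R$ be a family of dyadic cubes contained in a cube $P_0$. Suppose that $u$ vanishes outside $P_0$, and that $\langle u\rangle_{p,P}\le1$ for every cube $P$ containing a member of $\mathcal R$. Then*

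$$
\Big\|\sup_{R\in\mathcal R}|\Delta_RT_{\ge R}u|\Big\|_q\lesssim q|P_0|^{1/q}.
$$

*Proof.* We may assume that $\mathcal R$ is nonempty. Taking $P=P_0$ then gives $\|u\|_p^p\le|P_0|$. The supremum to be estimated is at most $\sum_{j\ge0}O_ju$, where

$$
O_jv=\sup_{R\in\mathcal R}\big|\Delta_R(K_{s(R)+j}*v)\big| .
$$

Each $O_j$ is sublinear, and $O_jv$ vanishes outside $P_0$.

*An $L^\infty$ bound.* If $R\subset R'\in\mathcal D_s$, the size condition in (1) gives $|K_s*v|\lesssim\langle v\rangle_{1,3R'}$ on $R$. Therefore

$$
\|O_jv\|_\infty\lesssim\sup\{\langle v\rangle_{1,P}:P\text{ contains a member of }\mathcal R\}. \tag{3}
$$

*An $L^2$ bound.* Let $F\in L^2$, and let $\ell=2d\cdot2^a$ be the side length of the cubes in $\mathcal D_a$. By Cauchy–Schwarz, Plancherel, and the inequality $|e^{it}-1|^2\le4|t|^\alpha$,

$$
\begin{aligned}
\sum_{R\in\mathcal D_a}\|\Delta_RF\|_2^2
&\le\sum_{R\in\mathcal D_a}\frac1{|R|}\int_R\int_R|F(x)-F(y)|^2\,dy\,dx\\
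&\le\ell^{-d}\int_{|z|_\infty\le\ell}\|F-F(\cdot+z)\|_2^2\,dz
\ \lesssim\ \int|2^a\xi|^\alpha|\widehat F(\xi)|^2\,d\xi .
\end{aligned}
$$

Bound the supremum in $(O_jv)^2$ by the sum over all dyadic cubes, and apply this estimate with $F=K_s*v$ and $a=s-j$. Since $|2^s\xi|^\alpha|\widehat{K_s}(\xi)|\le1$, it follows from (2) that

$$
\|O_jv\|_2^2\lesssim2^{-\alpha j}\int\sum_s|2^s\xi|^\alpha|\widehat{K_s}(\xi)|^2\,|\widehat v(\xi)|^2\,d\xi\lesssim2^{-\alpha j}\|v\|_2^2. \tag{4}
$$

*Combining the bounds.* Fix $j$ and put $\lambda=2^{\alpha j/2}\ge1$. Write $u=v+w$ with $v=u\mathbf 1_{\{|u|\le\lambda\}}$. Then

$$
|v|\le|u|,\qquad |v|^2\le\lambda|u|^p,\qquad |w|\le\lambda^{1-p}|u|^p\le\lambda^{-1/q}|u|^p .
$$

By (3) and (4), these three inequalities give, respectively,

$$
\|O_jv\|_\infty\lesssim1,\qquad \|O_jv\|_2^2\lesssim\lambda^{-1}|P_0|,\qquad \|O_jw\|_\infty\lesssim\lambda^{-1/q}.
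$$

As $q\ge2$, we obtain

$$
\|O_ju\|_q\le\|O_jv\|_\infty^{1-2/q}\|O_jv\|_2^{2/q}+\|O_jw\|_\infty|P_0|^{1/q}\lesssim2^{-\alpha j/(2q)}|P_0|^{1/q}.
$$

Finally, $\sum_{j\ge0}2^{-\alpha j/(2q)}\lesssim q$. ∎

## 4. The stopping time

For a dyadic cube $Q$, define the local maximal truncation

$$
S_Qf=\mathbf 1_Q\sup_{a\le b\le s(Q)}\Big|\sum_{s=a}^bK_s*f\Big| .
$$

**Proposition 3.** *Given $f$ and a dyadic cube $Q$, there are a family $\operatorname{ch}(Q)$ of disjoint dyadic subcubes of $Q$, of total measure at most $|Q|/4$, and a function $\Phi_Q\ge0$ vanishing outside $Q$, such that*

$$
S_Qf\le\Phi_Q+\sum_{L\in\operatorname{ch}(Q)}S_Lf,\qquad
\|\Phi_Q\|_q\lesssim q\,|Q|^{1/q}\langle f\rangle_{p,Q^*}. \tag{5}
$$

*Proof.* The statement involves only $f\mathbf 1_{Q^*}$, and it is trivial if this function is zero almost everywhere. We may therefore assume that $f$ vanishes outside $Q^*$ and that $\langle f\rangle_{p,Q^*}=1$.

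Let $M$ be the uncentered Hardy–Littlewood maximal operator over cubes. Choose $B=B(d)\ge1$ so that the set $U=\{M(|f|^p)>B\}$ has measure at most $|Q|/8$. Then

$$
\langle f\rangle_{p,P}\le B\quad\text{for every cube }P\not\subset U. \tag{6}
$$

Let $A>0$ be a constant, to be chosen in Step 1. Call a dyadic cube $R\subset3Q$ *bad* if

$$
R\subset U\qquad\text{or}\qquad|\mathbb E_RTf|>Aq,
$$

and *good* otherwise. Let $\mathcal L$ be the family of maximal bad cubes, which are pairwise disjoint. Set

$$
\operatorname{ch}(Q)=\{L\in\mathcal L:L\subset Q\},\qquad
\Phi_Q=2\cdot\mathbf 1_Q\sup_{R\text{ good}}\mathbf 1_R\,|T_{\ge R}f| .
$$

**Step 1: the measure of the bad cubes.** The implied constants in this step do not depend on $A$. Put

$$
f_0=f-\sum_{L\in\mathcal L}\Delta_Lf .
$$

This function vanishes outside $3Q$, and we claim that $\|f_0\|_\infty\lesssim1$.

The parent of a cube $L\in\mathcal L$ is not contained in $U$. Otherwise it would be smaller than $Q$, hence contained in $3Q$, and hence bad, contradicting maximality. So (6) gives $|f_0|=|\mathbb E_Lf|\le2^dB$ on $L$. If $x\in3Q$ lies in no $L$, then all small dyadic cubes containing $x$ are good. By (6) and Lebesgue's theorem, $|f_0(x)|=|f(x)|\le B$ for almost every such $x$. This proves the claim.

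Choose numbers $c_L$ of modulus one with $c_L\mathbb E_LTf=|\mathbb E_LTf|$, and let $h=\sum_{L\in\mathcal L}c_L\mathbf 1_L$. Since $\Delta_L$ is its own transpose,

$$
\sum_{L\in\mathcal L}|L|\,|\mathbb E_LTf|=\int f\,\widetilde Th
=\int f_0\,\widetilde Th+\int f\sum_{L\in\mathcal L}\Delta_L\widetilde T_{<L}h+\int f\sum_{L\in\mathcal L}\Delta_L\widetilde T_{\ge L}h .
$$

The first integral on the right is $O(|Q|)$, by the $L^2$ bound for $\widetilde T$.

For the other two, recall that the cubes $L$ are disjoint, that $|h|\le1$, and that $h$ is constant on each $L$. Lemma 1(a), together with $\|\Delta_LF\|_q\le2\|F\|_{L^q(L)}$, gives

$$
\Big\|\sum_{L\in\mathcal L}\Delta_L\widetilde T_{<L}h\Big\|_q\lesssim q\Big(\sum_{L\in\mathcal L}|L|\Big)^{1/q}\le q|3Q|^{1/q}.
$$

Lemma 2, with $u=h$, $\mathcal R=\mathcal L$ and $P_0=3Q$, gives

$$
\Big\|\sum_{L\in\mathcal L}\Delta_L\widetilde T_{\ge L}h\Big\|_q\lesssim q|3Q|^{1/q}.
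$$

Since $\|f\|_p=|Q^*|^{1/p}$, Hölder's inequality now yields

$$
\sum_{L\in\mathcal L}|L|\,|\mathbb E_LTf|\le C_0\,q\,|Q|,\qquad C_0=C_0(d,\alpha).
$$

Fix $A=8C_0$. The cubes $L\in\mathcal L$ with $|\mathbb E_LTf|>Aq$ then have total measure at most $|Q|/8$. The remaining ones lie in $U$. Hence $\sum_{L\in\mathcal L}|L|\le|Q|/4$. In particular, every $L\in\mathcal L$ that meets $Q$ belongs to $\operatorname{ch}(Q)$.

**Step 2: the norm of $\Phi_Q$.** On a good cube $R$ we have

$$
T_{\ge R}f=\mathbb E_RTf-\mathbb E_RT_{<R}f+\Delta_RT_{\ge R}f .
$$

The first term has modulus at most $Aq$. Since $R\not\subset U$, (6) applies to every cube containing $R$. The second term is therefore $O(q)$ by Lemma 1(b). For the same reason, Lemma 2 applies with $u=f/B$, $P_0=3Q$, and $\mathcal R$ the family of good cubes. Thus

$$
\|\Phi_Q\|_q\lesssim q|Q|^{1/q}+\Big\|\sup_{R\text{ good}}|\Delta_RT_{\ge R}f|\Big\|_q\lesssim q|Q|^{1/q}.
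$$

**Step 3: the pointwise inequality.** Let $x\in Q$, and let $R_s$ be the cube of $\mathcal D_s$ containing $x$. Note that $R_s\subset3Q$ for $s\le s(Q)+1$. If $a\le b\le s(Q)$ and both $R_a$ and $R_{b+1}$ are good, then

$$
\Big|\sum_{s=a}^bK_s*f(x)\Big|=|T_{\ge R_a}f(x)-T_{\ge R_{b+1}}f(x)|\le\Phi_Q(x). \tag{7}
$$

If $x$ lies in no cube of $\operatorname{ch}(Q)$, then $R_s$ is good for all $s\le s(Q)+1$, and so $S_Qf(x)\le\Phi_Q(x)$.

If $x\in L\in\operatorname{ch}(Q)$, then $R_s$ is good for $s(L)<s\le s(Q)+1$, by the maximality of $L$. In any sum appearing in $S_Qf(x)$, the terms with $s>s(L)$ contribute at most $\Phi_Q(x)$, by (7). The terms with $s\le s(L)$ contribute at most $S_Lf(x)$. This proves (5). ∎

## 5. Proof of the Theorem

After a translation, we may assume that $f$ and $g$ are supported in one dyadic cube $Q_0$. On $Q_0$,

$$
T_\star f\le S_{Q_0}f+\sum_{s>s(Q_0)}2^{-sd}\|f\|_1\lesssim S_{Q_0}f+\langle f\rangle_{p,Q_0^*}.
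$$

Define

$$
\mathcal F_0=\{Q_0\},\qquad\mathcal F_{n+1}=\bigcup_{Q\in\mathcal F_n}\operatorname{ch}(Q),\qquad\mathcal F=\bigcup_{n\ge0}\mathcal F_n .
$$

Iterating (5) gives, for every $n$,

$$
S_{Q_0}f\le\sum_{Q\in\mathcal F}\Phi_Q+\sum_{Q\in\mathcal F_n}S_Qf .
$$

The last sum vanishes outside a set of measure at most $4^{-n}|Q_0|$. Hence $S_{Q_0}f\le\sum_{Q\in\mathcal F}\Phi_Q$ almost everywhere. By Hölder's inequality and (5),

$$
\begin{aligned}
\int(T_\star f)\,|g|
&\lesssim\langle f\rangle_{p,Q_0^*}\|g\|_1+\sum_{Q\in\mathcal F}\|\Phi_Q\|_q\|g\|_{L^p(Q)}\\
&\lesssim q\sum_{Q\in\mathcal F}|Q^*|\,\langle f\rangle_{p,Q^*}\langle g\rangle_{p,Q^*}.
\end{aligned}
$$

The sets $Q\setminus\bigcup_{L\in\operatorname{ch}(Q)}L$, for $Q\in\mathcal F$, are pairwise disjoint. Each lies in $Q^*$ and has measure at least $\frac34|Q|\ge\frac12|Q^*|$. Therefore $\mathcal S=\{Q^*:Q\in\mathcal F\}$ is $\frac12$-sparse. Since $p=1+\varepsilon$ and $q\le2/\varepsilon$, the Theorem follows. ∎

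## References

The references are cited for history and credit. No result from them is used in the proof.

1. D. Beltran, J. Roos, A. Seeger, *Multi-scale sparse domination*, arXiv:2009.00227.
2. J. M. Conde-Alonso, A. Culiuc, F. Di Plinio, Y. Ou, *A sparse domination principle for rough singular integrals*, Anal. PDE 10 (2017), 1255–1284.
3. F. Di Plinio, T. P. Hytönen, K. Li, *Sparse bounds for maximal rough singular integrals via the Fourier transform*, Ann. Inst. Fourier 70 (2020), 1871–1902; arXiv:1706.09064.
4. J. Duoandikoetxea, J. L. Rubio de Francia, *Maximal and singular integral operators via Fourier transform estimates*, Invent. Math. 84 (1986), 541–561.
5. T. P. Hytönen, L. Roncal, O. Tapiola, *Quantitative weighted estimates for rough homogeneous singular integrals*, Israel J. Math. 218 (2017), 133–164.
6. M. T. Lacey, *An elementary proof of the $A_2$ bound*, Israel J. Math. 217 (2017), 181–195.
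7. X. Lai, *Weak (1,1) estimate for maximal truncated rough singular integral operator*, arXiv:2508.17737.
8. A. K. Lerner, *On pointwise estimates involving sparse operators*, New York J. Math. 22 (2016), 341–349.
9. A. K. Lerner, *A weak type estimate for rough singular integrals*, arXiv:1705.07397.
10. A. K. Lerner, E. Lorist, S. Ombrosi, *Operator-free sparse domination*, arXiv:2106.16202.
11. A. K. Lerner, S. Ombrosi, *Some remarks on the pointwise sparse domination*, J. Geom. Anal. 30 (2020), 1011–1027.
12. X. Tao, G. Hu, *A bilinear sparse domination for the maximal singular integral operators with rough kernels*, arXiv:2305.07832.
13. Y. Wu, *Sparse bounds for maximal rough singular integrals*, arXiv:2609.03751.
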